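\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the $(p,q)$ theorem for the diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Sober\'on's $(p,q)$ theorem for the diameter, assuming only Helly's theorem and the minimax theorem. The family is split repeatedly, and at each split the intersection of every new part reaches one more cube of a fixed grid. The same argument lowers the requirement $q \ge 2d$ to the optimal $q \ge d+1$, while the loss of diameter remains arbitrarily small.
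\end{abstract}

\section{Introduction}

The $(p,q)$ theorem of Alon and Kleitman \cite{AK92} says that, for $p \ge q \ge d+1$, \textit{a finite family of non-empty convex sets in $\rr^d$ can be pierced by a bounded number of points if among any $p$ of its members some $q$ intersect}. Its quantitative versions, in the line of work started by B\'ar\'any, Katchalski and Pach \cite{BKP82}, ask for large intersections in both the hypothesis and the conclusion.

A family satisfies the \textit{diameter $(p,q)$ condition} if each member has diameter at least one and, among any $p$ members, some $q$ have an intersection of diameter at least one. We allow families with fewer than $p$ members, so the condition passes to subfamilies.

\begin{theoremp}[Sober\'on {\cite[Thm.~1.1]{Sob16}}]
For $p \ge q \ge 2d$ and $0<\delta<1$ there is a $c=c(p,q,d,\delta)$ with the following property. If a finite family $\ff$ of at least $p$ convex sets in $\rr^d$ satisfies the diameter $(p,q)$ condition, then there are $c$ convex sets of diameter at least $1-\delta$ such that each member of $\ff$ contains one of them.
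\end{theoremp}

The original proof rebuilds the Alon--Kleitman method for sets of large diameter. It passes through Helly and fractional Helly theorems for the width in a fixed direction, a colourful Carath\'eodory theorem for two points, and diameter versions of the fractional Helly theorem, Tverberg's theorem, the selection lemma and weak $\varepsilon$-nets. Dillon and Sober\'on \cite{DS21} shortened the part about widths by treating segments as points of $\rr^{2d-1}$. Frankl, Jung and Tomon \cite[Thm.~1.5]{FJT24}, following an observation of Dillon, reached $q=d+1$ with a constant $v(d)>0$ in place of $1-\delta$. Their argument adds hypergraph Ramsey theory and supersaturation to Sober\'on's fractional theorem. Further selection lemmas and weak nets for the diameter appear in \cite{Dil25}.

We show that none of these quantitative tools is needed. It is enough to pierce with ordinary points, several times over, and doing so proves a stronger statement.

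\begin{theorem}[$(p,q)$ theorem for diameter]\label{theorem-main}
For $p \ge q \ge d+1$ and $0<\delta<1$ there is a $c=c(p,q,d,\delta)$ with the following property. Every finite family of convex sets in $\rr^d$ with the diameter $(p,q)$ condition can be partitioned into at most $c$ parts, each having an intersection of diameter at least $1-\delta$.
\end{theorem}

The intersections of the parts are the convex sets required in Sober\'on's theorem. To our knowledge, the range $d+1 \le q<2d$ is new for arbitrarily small $\delta$. The case $p=q=d+1$ gives the following improvement of \cite[Cor.~1.2]{Sob16}.

\begin{corollary}
If every $d+1$ or fewer members of a finite family of convex sets in $\rr^d$ have an intersection of diameter at least one, then the family is a union of $c(d+1,d+1,d,\delta)$ or fewer subfamilies whose intersections have diameter at least $1-\delta$.
\end{corollary}

The idea is as follows. Fix a fine grid. If the intersection of the family has diameter less than $1-\delta$, then every large $q$-wise intersection enters a nearby grid cube that the whole intersection misses. Hence the family can be pierced by a bounded number of points in such cubes. Grouping the sets by piercing point gives parts whose intersections meet more cubes than before. A set of diameter less than one meets a bounded number of cubes, so this cannot be repeated many times.

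This iteration is the new part of the proof. The closest idea we know is in \cite{FJT24}, where a neighbourhood of some small intersections is discarded and the rest of space is cut into convex regions before Ramsey's theorem is applied. The two lemmas on points that we use are known in substance, and we prove both in full.

Section \ref{section-points} contains those lemmas, and Section \ref{section-diameter} proves Theorem \ref{theorem-main}. Section \ref{section-remarks} discusses the range of $q$ and the size of $c$.

\section{Results for points}\label{section-points}

We assume two classical facts.
\begin{itemize}
\item \textit{Helly's theorem} \cite{Hel23}. If finitely many convex sets in a $k$-dimensional affine space have no common point, then some $k+1$ or fewer of them have no common point.
\item \textit{The minimax theorem} \cite{vN28}. Let $A$ be a real matrix. If for every probability vector $w$ some entry of $w^{T}A$ is at least $\beta$, then there is a probability vector $\mu$ such that every entry of $A\mu$ is at least $\beta$.
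\end{itemize}

The first lemma is the weak $\varepsilon$-net theorem of Alon, B\'ar\'any, F\"uredi and Kleitman \cite{ABFK92}. The device of intersecting segments with a hyperplane also goes back to their paper; see \cite{CEG95} for better bounds. Its crudest form suffices here.

\begin{lemma}[Weak $\varepsilon$-nets]\label{lemma-net}
Let $0<\varepsilon \le 1$ and let $\mu$ be a finitely supported probability measure on $\rr^d$. Then some set of at most $(9/\varepsilon)^{2^d-1}$ points meets every convex set $C$ with $\mu(C) \ge \varepsilon$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Sweep a horizontal hyperplane upwards, and mark its position whenever the mass swept since the previous mark (or since the start) reaches $\varepsilon/3$. There are at most $3/\varepsilon$ marked hyperplanes, and each open region into which they cut $\rr^d$ has mass less than $\varepsilon/3$.

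For a marked hyperplane $H$ and points $x,y$, fix a point $z_H(x,y)$ of $H$, lying on the segment $[x,y]$ if this segment meets $H$. Let $\mu_H$ be the distribution of $z_H(x,y)$ when $x,y$ are drawn independently from $\mu$. By induction, some set $N_H$ of at most $(9/\varepsilon)^{2^d-2}$ points meets every convex subset of $H$ of $\mu_H$-measure at least $\varepsilon^2/9$. The union of the sets $N_H$ has the required size.

Let $C$ be convex with $\mu(C) \ge \varepsilon$. Take the lowest marked hyperplane $H$ such that $C$ has mass at least $\varepsilon/3$ on or below $H$; it exists because the highest one has this property. Then $C$ has mass less than $2\varepsilon/3$ strictly below $H$, and so at least $\varepsilon/3$ on or above $H$. If $x,y \in C$ lie in these two closed half-spaces respectively, then $z_H(x,y) \in C$. Thus $\mu_H(C \cap H) \ge \varepsilon^2/9$, and $N_H$ meets $C$.
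\end{proof}

The second lemma is a $(p,q)$ theorem in which the piercing points must lie in a prescribed region. For $q \ge d+1$ it is, apart from the explicit bound, a special case of a theorem of Alon and Kalai on unions of convex sets \cite{AK95}; see \cite{KS26} for recent estimates. The proof follows the plan of \cite{AK92}. We replace the fractional Helly theorem, and the counting with repeated sets, by a single random sample. This is a probabilistic form of the usual extreme-point proof of that theorem \cite[Ch.~8]{Mat02}.

\begin{lemma}[Piercing in a prescribed region]\label{lemma-pierce}
Let $p \ge q \ge 2$, and let $L$ be the union of closed convex sets $L_1,\ldots,L_m \subset \rr^d$, each of dimension less than $q$. Let $\ff$ be a finite family of convex sets, each meeting $L$, such that among any $p$ members some $q$ have a common point in $L$. Then some set of at most $(9m^2p^q)^{2^d-1}$ points of $L$ meets every member of $\ff$.
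\end{lemma}

\begin{proof}
For each subfamily with a common point in $L$, choose one such point. Replacing each member by the convex hull of the chosen points it contains, we may assume that all members are compact. (Members keep their labels if they become equal as sets.)

For a non-empty closed convex set $C$, let $\pi(C)$ be its unique point nearest to the origin. Let $X \subset L$ be the finite set of all points $\pi(L_j \cap \bigcap \G)$, where $\G \subset \ff$ and the intersection is non-empty.

We first show that for every sequence $K_1,\ldots,K_p$ of members of $\ff$, with repetitions allowed, there are indices $j,i$ and a set $I \subset \{1,\ldots,p\}\setminus\{i\}$ with $1 \le |I| \le q-1$ such that
\begin{equation}\label{equation-event}
\pi\Big(L_j \cap \bigcap_{k \in I} K_k\Big) \ \text{ is defined and lies in } K_i.
\end{equation}
If a member is repeated, say as $K_i$ and $K_k$, take $I=\{k\}$ and any $L_j$ that meets it. Otherwise, there is a set $J$ of $q$ indices and a $j$ for which $x=\pi(L_j \cap \bigcap_{k \in J}K_k)$ is defined. Let $B=\{y : |y|<|x|\}$. The $q+1$ convex sets $L_j \cap B$ and $L_j \cap K_k$, $k \in J$, have no common point, and they lie in an affine space of dimension at most $q-1$. By Helly's theorem we can omit one of them and still have no common point. The omitted set is not $L_j \cap B$, since all the others contain $x$, so it is $L_j \cap K_i$ for some $i \in J$. For $I=J\setminus\{i\}$, the set $L_j \cap \bigcap_{k\in I}K_k$ contains $x$ and misses $B$. Its nearest point is therefore $x \in K_i$, which proves \eqref{equation-event}.

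Now let $w$ be any probability distribution on $\ff$, and draw $K_1,\ldots,K_p$ independently from $w$. There are at most $mp^q$ triples $(j,i,I)$, so one of them satisfies \eqref{equation-event} with probability at least $\beta=1/(mp^q)$. Since $K_i$ is independent of the sets $K_k$ with $k \in I$, we can fix the latter and obtain a point of $X$ that lies in a $w$-random member of $\ff$ with probability at least $\beta$.

The minimax theorem, applied to the incidence matrix of $\ff$ and $X$, now gives a probability measure $\mu$ on $X$ with $\mu(K) \ge \beta$ for all $K \in \ff$. As $X \subset L$, each $K$ satisfies $\mu(K \cap L_j) \ge \beta/m$ for some $j$. The net given by Lemma \ref{lemma-net} for $\varepsilon=\beta/m$ meets each of these convex sets $K \cap L_j$, so its points in $L$ pierce $\ff$.
\end{proof}

\section{The $(p,q)$ theorem for the diameter}\label{section-diameter}

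Let $p \ge q \ge d+1$ and let $\ff$ be a finite family of convex sets in $\rr^d$ with the diameter $(p,q)$ condition. Tile $\rr^d$ by a grid of closed cubes of diameter $\delta/2$, which we call \textit{cells}. A closed ball of radius one meets at most $M=\lfloor(4\sqrt{d}/\delta+2)^d\rfloor$ cells. Put $c_0=(9M^2p^q)^{2^d-1}$.

For a non-empty subfamily $\G \subset \ff$, let $t(\G)$ be the number of cells that meet $\bigcap\G$. We call $\G$ \textit{small} if $\bigcap\G$ is empty or has diameter less than $1-\delta$. In that case $\bigcap\G$ lies in a ball of radius one, so $t(\G) \le M$.

\begin{lemma}\label{lemma-grow}
Every small subfamily $\G$ can be partitioned into at most $c_0$ parts $\G'$, each with $t(\G')>t(\G)$.
\end{lemma}

\begin{proof}
If $\bigcap\G$ is empty, let $L=\rr^d$. Otherwise, let $B$ be a closed ball of radius one centred at a point of $\bigcap\G$, and let $L$ be the union of the cells that meet $B$ but miss $\bigcap\G$. In both cases $L$ is a union of at most $M$ closed convex sets, and every point of $L$ lies in a cell that misses $\bigcap\G$.

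Every convex set $C \supset \bigcap\G$ of diameter at least one meets $L$. This is clear in the first case. In the second, either $C \subset B$ or $C$ contains a radius of $B$, so $\diam(C \cap B) \ge 1$. The union of the cells that meet $\bigcap\G$ has diameter at most $\diam(\bigcap\G)+\delta<1$. Hence some point of $C \cap B$ lies outside this union, and that point belongs to $L$.

This applies to each member of $\G$, and to each intersection of $q$ members that has diameter at least one. So Lemma \ref{lemma-pierce} gives at most $c_0$ points of $L$ that pierce $\G$. Assign each member to one of these points that it contains. The intersection of each resulting part contains $\bigcap\G$ and a point of $L$, so it meets more cells than $\bigcap\G$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
Start with $\ff$ as a single part. In each round, split every small part using Lemma \ref{lemma-grow} and leave the other parts alone. After $k$ rounds there are at most $c_0^k$ parts, and each small part $\G$ has $t(\G) \ge k$. Since small parts have $t(\G) \le M$, none remains after $M+1$ rounds. Thus we may take $c=c_0^{M+1}$.
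\end{proof}

\section{Remarks and open problems}\label{section-remarks}

The requirement $q \ge d+1$ cannot be weakened, as thickened hyperplanes show (see also \cite{FJT24}). Take $n$ hyperplanes in general position, and rescale until no $d+1$ of their closed unit neighbourhoods intersect. Any $d$ of these neighbourhoods share a ball of radius one, but a partition into intersecting parts needs at least $n/d$ parts. The loss $\delta$ cannot be removed for $d \ge 2$ either, by the construction in \cite[Sec.~5]{Sob16}.

Our value of $c$ is exponential in a power of $1/\delta$. In Sober\'on's range $q \ge 2d$, the parametrisation of segments from \cite{DS21} can replace Section \ref{section-diameter}. A single use of Lemma \ref{lemma-pierce} then gives a second proof of his theorem, with a polynomial bound.

\begin{claim}
For fixed $p \ge q \ge 2d$, the constant $c(p,q,d,\delta)$ can be taken polynomial in $1/\delta$.
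\end{claim}

\begin{proof}
Choose a set $V$ of $O_d(\delta^{-(d-1)/2})$ unit vectors such that every unit vector $u$ has $\langle u,v\rangle \ge 1-\delta/2$ for some $v \in V$. A maximal $\sqrt{\delta}$-separated subset of the sphere will do. For $v \in V$, consider the hyperplane
\[
L_v=\{(x,y) \in \rr^d \times \rr^d : \langle y-x,v\rangle=1-\delta\},
\]
whose dimension is $2d-1<q$. A convex set $C$ of diameter at least one contains points $x,y$ with $|y-x| \ge 1-\delta/2$. Hence $\langle y-x,v\rangle \ge (1-\delta/2)^2 \ge 1-\delta$ for some $v \in V$, and shortening the segment shows that $C \times C$ meets $L_v$. Lemma \ref{lemma-pierce}, applied in $\rr^{2d}$ to the sets $K \times K$ with $K \in \ff$, pierces them by at most $(9|V|^2p^q)^{4^d-1}$ points of $\bigcup_v L_v$. Each of these points is a pair $(x,y)$ with $|y-x| \ge 1-\delta$. Grouping the members of $\ff$ by piercing pair gives the partition.
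\end{proof}

We do not know whether such a bound holds in the whole range of Theorem \ref{theorem-main}.

\begin{question}
For fixed $p$ and $d$, can $c(p,d+1,d,\delta)$ be taken polynomial in $1/\delta$?
\end{question}

\end{document}
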